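\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\uL}{\underline{L}}
\newcommand{\oL}{\overline{L}}
\newcommand{\uK}{\underline{K}}
\newcommand{\oK}{\overline{K}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf Dirac concentration in nonlocal parabolic equations\\ by moving Gaussian barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under concavity assumptions, solutions of nonlocal Lotka-Volterra equations with small diffusion converge to a single moving Dirac mass. The known proof of this theorem of Lorz, Mirrahimi and Perthame uses Hessian estimates on the logarithm of the solution and a constrained Hamilton-Jacobi equation. Are they needed?

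We show that they are not. The solution lies between two explicit Gaussians which travel together, and the theorem follows by testing the equation against a few functions. The same two Gaussians give the canonical equation and the long time behaviour of the limit.

In an independent last section we bound the variation in time of the nonlocal term on the whole half-line. The earlier proof does so on bounded intervals.
\end{abstract}

\section{Motivation}

A population structured by a trait $x\in\R^d$, subject to mutations and competing for one resource, is commonly described by
\begin{equation}\label{para}
\e\,\p_t n_\e-\e^2\Delta n_\e=n_\e R\big(x,I_\e(t)\big),\qquad I_\e(t)=\int_{\R^d}\psi(x)n_\e(t,x)\,dx .
\end{equation}
For small $\e$ one expects a single trait to dominate, so that $n_\e\approx\bar\rho(t)\,\delta(x-\bar x(t))$.

The standard way to this limit was proposed in \cite{DJMP} and made rigorous in \cite{PB,BMP}. One studies $u_\e=\e\ln n_\e$ and shows that it converges to a viscosity solution of a Hamilton-Jacobi equation with a constraint. Lorz, Mirrahimi and Perthame \cite{LMP} proved that, when $R$ and $u_\e(0,\cdot)$ are uniformly concave, there is exactly one Dirac mass in any dimension, and that it obeys a canonical equation. Their proof bounds $u_\e$, $D^2u_\e$ and $D^3u_\e$ in turn by maximum principles. It then extracts a limit and identifies it as a viscosity solution, with a Hamiltonian that is a priori discontinuous in time.

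The central step is the bound on $D^2u_\e$, which is delicate on the whole space. Guinet, Mirrahimi and Roquejoffre \cite{GMR} recently wrote it out in detail, on their way to asymptotic expansions. They truncate the Hamiltonian, show by parabolic regularity that the truncated problem has a bounded Hessian, treat the extreme eigenvalues in the viscosity sense, and remove the truncation. Uniqueness for the limit problem is proved in \cite{MR,CL}.

\medskip
Here we stay with \eqref{para}, which is linear once $I_\e$ is regarded as given. The argument answers three questions.

\noindent$\bullet$ Why is there only one Dirac mass? At each time, $n_\e$ lies between two Gaussians with the same centre and comparable heights. This takes one computation and the linear comparison principle.

\noindent$\bullet$ Why does it move continuously? The mean trait has speed at most of order variance$/\e$, and the Gaussian bounds make the variance $O(\e)$.

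\noindent$\bullet$ Where does the canonical equation come from? In the limit, the two barriers touch $u=\lim u_\e$ from above and from below, so that $u$ is at once a classical solution.

\noindent Thus the theorems of \cite{LMP} are reached without viscosity solutions and without estimating any derivative of $u_\e$. The convergence theorem uses no Hamilton-Jacobi equation at all.

Several ingredients are borrowed. Gaussians carried by a classical trajectory are the wave packets of semiclassical analysis \cite{Hag,Hel}. There they are approximate solutions, and here concavity makes them sub- and supersolutions. Paraboloids centred at the origin serve as barriers for $u_\e$ in \cite[Section 5.1]{LMP}, where they control growth at infinity but do not locate the mass. The trajectories, and the action which they maximize, are those used by Mirrahimi and Roquejoffre \cite{MR} for the limit equation, and our section \ref{sec:cano} is close to their work. The one-sided bound on $\dot I_\e$ is due to Perthame and Barles \cite{PB}. We reprove it in a form which avoids the continuation argument of \cite[Section 4]{LMP}.

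Section \ref{sec:ex} contains the basic computation and section \ref{sec:res} the statements. The convergence theorem is proved in sections \ref{sec:gauss} and \ref{sec:lim}, and the canonical equation in section \ref{sec:cano}. Section \ref{sec:ext} gives bounds for all times. We do not discuss the variants of \eqref{para} with variable diffusion or direct competition.

\section{A simple example: quadratic growth rates}\label{sec:ex}

It is classical that a quadratic growth rate admits Gaussian solutions \cite{Kim,AC}. We need them in the following form. Let $\ga(t),p(t)\in\R^d$ and $a(t)\in\R$ be $C^1$ functions with $\dot\ga=-2p$. For $L>0$ and $z=x-\ga(t)$, set
\begin{equation}\label{Phi}
\Phi_L(t,x)=a+p\cdot z-L|z|^2,\qquad G_L=\exp\Big(\frac{\Phi_L}{\e}-2dLt\Big).
\end{equation}
Then $\p_t\Phi_L=\dot a+\dot p\cdot z+2|p|^2-4Lp\cdot z$, $\na\Phi_L=p-2Lz$ and $\Delta\Phi_L=-2dL$. Hence
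\begin{equation}\label{key}
\frac{\e\,\p_tG_L-\e^2\Delta G_L}{G_L}=\p_t\Phi_L-|\na\Phi_L|^2=\big(\dot a+|p|^2\big)+\dot p\cdot z-4L^2|z|^2 .
\end{equation}
The width $L$ appears only in the last term. We may therefore choose $\dot a$ and $\dot p$ so that the right-hand side is tangent to a given growth rate at $\ga(t)$, and then choose $L$ so that it lies above or below that growth rate. The two resulting Gaussians follow the same trajectory.

\section{Assumptions and main results}\label{sec:res}

The assumptions are those of \cite{LMP}, in its corrected arXiv version, and all constants in them are positive. The weight satisfies
\begin{equation}\label{aspsi}
0<\psi_m\le\psi\le\psi_M,\qquad \psi\in W^{2,\infty}(\R^d).
\end{equation}
The growth rate is $C^2$, and for $0\le I\le I_M$,
\begin{gather}
\max_xR(x,I_M)=R(0,I_M)=0,\qquad -\uK_1|x|^2\le R(x,I)\le\oK_0-\oK_1|x|^2,\label{asr}\\
-2\uK_1\le D^2R\le-2\oK_1,\label{asrD2}\\
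-\uK_2\le R_I\le-\oK_2,\qquad \Delta(\psi R)\ge-K_3 .\label{asrI}
\end{gather}
Here $R_I=\p R/\p I$, while $\na$ and $D$ act on $x$. The initial data are $n^0_\e=e^{u^0_\e/\e}$, with $u_\e^0\in C^2$ and
\begin{gather}
-\uL_0-\uL_1|x|^2\le u^0_\e\le\oL_0-\oL_1|x|^2,\qquad -2\uL_1\le D^2u^0_\e\le-2\oL_1,\label{asu}\\
I^0\le I_\e(0)<I_M,\qquad \Big(\frac1\e\int\psi R\big(x,I_\e(0)\big)n^0_\e\,dx\Big)_-\underset{\e\to0}{\longrightarrow}0 .\label{asI}
\end{gather}
The two sets of constants are linked by
\begin{equation}\label{ascomp}
4\oL_1^2\le\oK_1\le\uK_1\le4\uL_1^2 .
\end{equation}
For the canonical equation we also assume that
\begin{equation}\label{asD3}
D^3R \text{ and } D^3u^0_\e\text{ are bounded uniformly in $I\in[0,I_M]$ and $\e$},\qquad n^0_\e\rightharpoonup\bar\rho^0\delta(x-\bar x^0).
\end{equation}
As in \cite{LMP}, the solution is taken as given. It is nonnegative, classical for $t>0$, bounded and continuous on each $[0,T]\times\R^d$, and $I_\e$ is continuous. We write $\rho_\e=\int n_\e\,dx$.

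The next three statements contain Theorems 3.1--3.3 of \cite{LMP}.

\begin{theorem}[Convergence]\label{th.conv}
Assume \eqref{aspsi}--\eqref{ascomp}. For each $T>0$ there is $\e_0>0$ such that, for $\e<\e_0$ and $t\in[0,T]$,
\begin{equation}\label{bounds}
\frac{I^0}2\le I_\e(t)<I_M,\qquad \frac{I^0}{2\psi_M}\le\rho_\e(t)\le\frac{I_M}{\psi_m},\qquad \int_0^T|\dot I_\e|\,dt\le I_M .
\end{equation}
Along a subsequence, $I_\e$ converges pointwise and in $L^1_{\rm loc}(\R^+)$ to a non-decreasing function $\bar I$ with values in $[I^0,I_M]$. Moreover there is a locally Lipschitz curve $\bar x$ such that, for every $t>0$,
\begin{equation}\label{limit}
n_\e(t,\cdot)\rightharpoonup\bar\rho(t)\,\delta\big(x-\bar x(t)\big),\qquad \bar\rho(t)=\frac{\bar I(t)}{\psi(\bar x(t))},\qquad R\big(\bar x(t),\bar I(t)\big)=0 .
\end{equation}
The convergence is in the weak sense of measures, in $x$ and also in $(t,x)$.
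\end{theorem}

An initial layer is possible, so in the next two theorems $\bar I(0)$ stands for $\bar I(0^+)$.

\begin{theorem}[Canonical equation]\label{th.cano}
Assume \eqref{aspsi}--\eqref{asD3}. Along a further subsequence, $u_\e=\e\ln n_\e$ converges locally uniformly to a $C^2$ solution of
\begin{equation}\label{HJ}
\p_tu=|\na u|^2+R\big(x,\bar I(t)\big),\qquad \max_xu(t,x)=u\big(t,\bar x(t)\big)=0,
\end{equation}
with $-2\uL_1\le D^2u\le-2\oL_1$ and $D^3u\in L^\infty(\R^+\times\R^d)$. The functions $\bar x$ and $\bar I$ belong to $C^1\cap W^{1,\infty}(\R^+)$, and
\begin{equation}\label{cano}
\dot{\bar x}(t)=\big(-D^2u(t,\bar x(t))\big)^{-1}\na R\big(\bar x(t),\bar I(t)\big),\qquad \bar x(0)=\bar x^0 .
\end{equation}
\end{theorem}

\begin{theorem}[Long time behaviour]\label{th.long}
Assume \eqref{aspsi}--\eqref{asD3} and set $\kappa=2\oK_1\oK_2/(\uL_1\uK_2)$. Then $\dot{\bar I}\ge\kappa(I_M-\bar I)$, so that $I_M-\bar I$ is a Lyapunov functional. As $t\to\infty$, $(\bar x,\bar I)$ converges exponentially fast to $(0,I_M)$, where $\na R$ vanishes.
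\end{theorem}

The convergence theorem of \cite{LMP} speaks of a bound in $BV(\R^+)$. What is proved there, and what compactness requires, is a bound on $[0,T]$ for $\e<\e_0(T)$, as in \eqref{bounds}. The stronger reading is also true.

\begin{theorem}[Bounds for all times]\label{th.glob}
In Theorem \ref{th.conv}, $\e_0$ can be chosen independently of $T$. In particular $\int_0^\infty|\dot I_\e|\,dt\le I_M$ for $\e<\e_0$.
\end{theorem}

The proof of this complement needs other tools and has no counterpart in \cite{LMP}. The first three theorems do not depend on it.

Below, $C$ denotes constants independent of $\e\le1$ and of $T$, while $C_T$ may depend on $T$. We write $\langle f\rangle=\rho_\e^{-1}\int fn_\e\,dx$, and $m_\e(t)=\langle x\rangle$ is the mean trait.

\section{Gaussian bounds on $n_\e$}\label{sec:gauss}

Fix $T$. Until section \ref{se.upper} shows that this is no restriction, we stop at the first time when $I_\e=I_M$, if it occurs before $T$.

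The \emph{trajectory} issued from $y\in\R^d$ is the solution of
\begin{equation}\label{traj}
\begin{gathered}
\dot\ga=-2p,\qquad \dot p=\na R(\ga,I_\e),\qquad \dot a=R(\ga,I_\e)-|p|^2,\\
\ga(0)=y,\qquad p(0)=\na u^0_\e(y),\qquad a(0)=u^0_\e(y).
\end{gathered}
\end{equation}
It exists on the whole time interval because $\na R$ is Lipschitz in $x$.

\begin{lemma}\label{le.G}
(i) For every trajectory, the functions \eqref{Phi} satisfy $G_{\uL_1}\le n_\e\le G_{\oL_1}$.

\noindent(ii) For every $t$ there is a trajectory with $p(t)=0$. For every $(t,x)$ there is one with $\ga(t)=x$.
\end{lemma}

\proof (i) By \eqref{traj}, the right-hand side of \eqref{key} equals
$$R(\ga,I_\e)+\na R(\ga,I_\e)\cdot z-4L^2|z|^2 .$$
By Taylor's formula, \eqref{asrD2} and \eqref{ascomp}, this is at least $R(x,I_\e)$ for $L=\oL_1$, and at most $R(x,I_\e)$ for $L=\uL_1$. Likewise \eqref{asu} gives $\Phi_{\uL_1}\le u^0_\e\le\Phi_{\oL_1}$ at $t=0$. So $G_{\oL_1}$ is a supersolution and $G_{\uL_1}$ a subsolution of the linear equation satisfied by $n_\e$. The three functions are bounded and $R\le\oK_0$, so the comparison principle applies.

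(ii) The case $t=0$ is clear. For $t>0$, the action
$$\ga\longmapsto u^0_\e\big(\ga(0)\big)+\int_0^t\Big(R\big(\ga,I_\e(s)\big)-\frac{|\dot\ga|^2}4\Big)ds$$
is concave and continuous on $H^1(0,t;\R^d)$. It tends to $-\infty$ at infinity by \eqref{asr} and \eqref{asu}, so it has a maximizer. With $p=-\dot\ga/2$, the Euler-Lagrange conditions are $\dot p=\na R(\ga,I_\e)$, $p(0)=\na u^0_\e(\ga(0))$ and $p(t)=0$. Maximizing under the constraint $\ga(t)=x$ gives the second claim. \qed

Given $t$, take a trajectory with $p(t)=0$ and put $\xi_\e=\ga(t)$, $a_\e=a(t)$. The lemma gives
\begin{equation}\label{sandwich}
e^{-2d\uL_1T}\,e^{(a_\e-\uL_1|x-\xi_\e|^2)/\e}\le n_\e(t,x)\le e^{(a_\e-\oL_1|x-\xi_\e|^2)/\e}.
\end{equation}
Integrating in $x$, we find
\begin{equation}\label{mass}
C_T^{-1}\le\rho_\e\,\e^{-d/2}e^{-a_\e/\e}\le C_T .
\end{equation}
So $n_\e/\rho_\e$ lies, up to factors $C_T$, between two Gaussian probability densities centred at $\xi_\e$ with variance of order $\e$. Consequently
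\begin{equation}\label{mom}
\langle|x|^2\rangle\ge\frac{\e}{C_T},\qquad |m_\e-\xi_\e|\le C_T\sqrt\e,\qquad \langle|x-m_\e|^j\rangle\le C_T\,\e^{j/2}\quad(j=1,2,3).
\end{equation}
The Gaussian decay of $n_\e$ also justifies the identity
\begin{equation}\label{test}
\frac d{dt}\int fn_\e\,dx=\int\Big(\p_tf+\e\Delta f+\frac1\e Rf\Big)n_\e\,dx
\end{equation}
whenever $f$, $\p_tf$, $\na f$ and $D^2f$ grow at most polynomially.

\section{Bounds on $I_\e$ and $m_\e$, and their limits}\label{sec:lim}

We now prove Theorem \ref{th.conv} by using \eqref{test} with $f=\psi$, $\psi R$, $1$ and $x$.

\subsection{Upper bound on $I_\e$}\label{se.upper}

The choice $f=\psi$ gives
\begin{equation}\label{Idot}
\dot I_\e=J_\e+\e\int n_\e\Delta\psi\,dx,\qquad J_\e:=\frac1\e\int\psi Rn_\e\,dx .
\end{equation}
By \eqref{asr} and \eqref{asrD2}, $R(x,I_M)\le-\oK_1|x|^2$. At a first time $t\le T$ with $I_\e=I_M$, \eqref{mom} would therefore give
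$$\e\dot I_\e\le\rho_\e\big(-\psi_m\oK_1\langle|x|^2\rangle+C\e^2\big)<0$$
for $\e$ small, which is impossible. Hence $I_\e<I_M$ and $\rho_\e\le I_M/\psi_m$ on $[0,T]$. In particular $|\dot I_\e-J_\e|\le C\e$.

\subsection{Lower bound and variation of $I_\e$}\label{se.lower}

Set $k=-\int\psi R_In_\e\,dx$, so that $k\ge\oK_2I_\e\ge\oK_2\psi_m\rho_\e$. As in \cite{PB}, we take $f=\psi R(x,I_\e(t))$ and find
$$\e\dot J_\e=\frac1\e\int\psi R^2n_\e\,dx+\e\int n_\e\Delta(\psi R)\,dx-k\dot I_\e\ \ge\ -\e K_3\rho_\e-k\dot I_\e\ \ge\ -k\,(J_\e+C\e).$$
Thus $(J_\e+C\e)\exp\big(\e^{-1}\int_0^tk\big)$ is non-decreasing, and $J_\e+C\e\ge-(J_\e(0))_-$. By \eqref{asI}, there are numbers $\eta_\e\to0$, independent of $T$, such that
\begin{equation}\label{onesided}
J_\e\ge-\eta_\e,\qquad \dot I_\e\ge-\eta_\e .
\end{equation}
As soon as $\eta_\e T\le I^0/2$, we obtain $I_\e\ge I^0/2$ and $\int_0^T|\dot I_\e|\le I_\e(T)-I_\e(0)+2\eta_\e T\le I_M$. This proves \eqref{bounds}.

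Also, \eqref{asr} gives $\oK_1\int\psi|x|^2n_\e\le\oK_0I_\e-\e J_\e\le C$. Hence
\begin{equation}\label{second}
|m_\e|^2\le\langle|x|^2\rangle\le C .
\end{equation}

\subsection{Passing to the limit}\label{se.limit}

By \eqref{second} and \eqref{asrD2},
\begin{equation}\label{Rlip}
|R(x,I_\e)-R(m_\e,I_\e)|\le C\big(|x-m_\e|+|x-m_\e|^2\big).
\end{equation}
The choices $f=1$ and $f=x$ give Price's identity \cite{Pri},
$$\e\,\dot m_\e=\big\langle(x-m_\e)\big(R(x,I_\e)-R(m_\e,I_\e)\big)\big\rangle ,$$
so that $|\dot m_\e|\le C_T$ by \eqref{mom} and \eqref{Rlip}.

We apply Ascoli's theorem to $m_\e$ and Helly's theorem to the non-decreasing functions $I_\e+\eta_\e t$. Along a diagonal subsequence, $m_\e\to\bar x$ locally uniformly, and $I_\e\to\bar I$ pointwise, hence in $L^1_{\rm loc}$. The curve $\bar x$ is locally Lipschitz, $\bar I$ is non-decreasing, and $I^0\le\bar I\le I_M$.

By \eqref{mom}, $n_\e(t,\cdot)/\rho_\e(t)\rightharpoonup\delta(x-\bar x(t))$ for every $t\ge0$. In particular $\rho_\e=I_\e/\langle\psi\rangle\to\bar I/\psi(\bar x)$. This proves the convergence in \eqref{limit}, and convergence in $(t,x)$ follows by dominated convergence.

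Finally, \eqref{Idot}, \eqref{Rlip} and \eqref{mom} give
$$\big|\e\dot I_\e-I_\e R(m_\e,I_\e)\big|\le C_T\sqrt\e .$$
Integrating over any time interval and letting $\e\to0$, we get $R(\bar x,\bar I)=0$ almost everywhere. By continuity of $\bar x$, the one-sided limits of $\bar I$ satisfy $R(\bar x(t),\bar I(t^\pm))=0$ for every $t>0$. They coincide because $R_I<0$. So $\bar I$ is continuous for $t>0$, and the relation holds for every $t>0$. Theorem \ref{th.conv} is proved.

\section{Canonical equation and long time limit}\label{sec:cano}

We now assume \eqref{asD3} and reset $\bar I(0)=\bar I(0^+)$. Along a further subsequence, $u^0_\e\to u^0$ in $C^2_{\rm loc}$, where $u^0$ satisfies \eqref{asu} and $D^2u^0$ is Lipschitz. In this section, trajectories and the functions $\Phi_L$ are those built from $(u^0,\bar I)$. Lemma \ref{le.G}(ii) holds for them, with the same proof. By Gronwall's lemma and $I_\e\to\bar I$ in $L^1_{\rm loc}$, each of them is the locally uniform limit of the solutions of \eqref{traj} issued from the same point.

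\subsection{The limit of $u_\e$}

Given $(t,x)$, choose a trajectory with $\ga(t)=x$. Both $\Phi_{\uL_1}$ and $\Phi_{\oL_1}$ equal $a(t)$ at $(t,x)$. Hence Lemma \ref{le.G}(i) shows that $u_\e(t_\e,x_\e)\to a(t)$ whenever $(t_\e,x_\e)\to(t,x)$. So $u_\e$ converges locally uniformly to some $u$, and for every trajectory
\begin{equation}\label{touch}
\Phi_{\uL_1}\le u\le\Phi_{\oL_1}\qquad\text{in }\R^+\times\R^d .
\end{equation}
These two $C^1$ functions agree to first order at each point $(t,\ga(t))$. Therefore $u$ is differentiable there, and by \eqref{key}
$$\na u(t,\ga)=p,\qquad \p_tu(t,\ga)=|p|^2+R(\ga,\bar I).$$
Trajectories pass through every point, so the equation in \eqref{HJ} holds everywhere.

For the constraint, \eqref{mass} and \eqref{bounds} give $a_\e\to0$, and \eqref{mom} gives $\xi_\e\to\bar x(t)$. Thus \eqref{sandwich} becomes $-\uL_1|x-\bar x(t)|^2\le u(t,x)\le-\oL_1|x-\bar x(t)|^2$.

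\subsection{Regularity of $u$}

Take two trajectories. Writing the upper bound in \eqref{touch} for each of them at the position of the other, and adding, we get $(p_1-p_2)\cdot(\ga_1-\ga_2)\le-2\oL_1|\ga_1-\ga_2|^2$. Since $\dot\ga=-2p$, the distance $|\ga_1-\ga_2|$ is non-decreasing in time.

The map $y\mapsto\ga(t;y)$ is thus $C^1$ and onto, and it does not decrease distances. Hence $(t,y)\mapsto(t,\ga(t;y))$ is a $C^1$ diffeomorphism. Since $\na u(t,\ga)=p$, it follows that $\na u$ is $C^1$ in $(t,x)$. Then \eqref{touch} gives $-2\uL_1\le D^2u\le-2\oL_1$.

By \eqref{traj}, the matrix $Q=D^2u(t,\ga)=D_yp\,(D_y\ga)^{-1}$ solves $\dot Q=2Q^2+D^2R(\ga,\bar I)$. For two trajectories, $Z=Q_1-Q_2$ satisfies
$$\dot Z=2(Q_1Z+ZQ_2)+D^2R(\ga_1,\bar I)-D^2R(\ga_2,\bar I).$$
In the Frobenius norm this gives $\frac d{dt}|Z|\le-8\oL_1|Z|+C|\ga_1-\ga_2|$. Since $|Z|\le C|\ga_1-\ga_2|$ at $t=0$, and $|\ga_1-\ga_2|$ is non-decreasing, we conclude that $|Z|\le C|\ga_1-\ga_2|$ for all times. That is, $D^3u\in L^\infty(\R^+\times\R^d)$.

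\subsection{Motion of the Dirac mass}

We apply the implicit function theorem to $\na u(t,\bar x)=0$ and then to $R(\bar x,\bar I)=0$. It shows that $\bar x$ and $\bar I$ are $C^1$. By \eqref{HJ}, $\p_tu$ is then $C^1$, so $u\in C^2$, and $\p_t\na u=2D^2u\,\na u+\na R$. Differentiating the two relations, we obtain the equation in \eqref{cano} and
\begin{equation}\label{Ibar}
\dot{\bar I}=\frac{\na R\cdot(-D^2u)^{-1}\na R}{|R_I|}\ge\frac{|\na R(\bar x,\bar I)|^2}{2\uL_1\uK_2}.
\end{equation}
The curve $\bar x$ is bounded by \eqref{second}, hence so are $\dot{\bar x}$ and $\dot{\bar I}$. Comparing \eqref{asD3} with section \ref{se.limit} at $t=0$ gives $\bar x(0)=\bar x^0$. Theorem \ref{th.cano} is proved.

\subsection{Long time behaviour}

Using $R(0,I_M)=R(\bar x,\bar I)=0$ and concavity, we have
$$\oK_2(I_M-\bar I)\le R(0,\bar I)\le|\na R(\bar x,\bar I)|\,|\bar x|-\oK_1|\bar x|^2\le\frac{|\na R(\bar x,\bar I)|^2}{4\oK_1}.$$
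With \eqref{Ibar}, this is $\dot{\bar I}\ge\kappa(I_M-\bar I)$. Therefore
$$\oK_1|\bar x|^2\le-R(\bar x,I_M)\le\uK_2(I_M-\bar I)\le\uK_2I_Me^{-\kappa t},$$
which proves Theorem \ref{th.long}.

\section{Extension: bounds on the whole half-line}\label{sec:ext}

It remains to prove Theorem \ref{th.glob}. The bound \eqref{onesided} is not integrable on $\R^+$, and we shall replace it by one that is. We use two classical facts.

\smallskip
\noindent(P) If $F(x,z)$ is log-concave and $Z$ is a Gaussian vector, then $x\mapsto\mathbb E\,F(x,Z)$ is log-concave \cite{Pre}.

\noindent(BL) If $\mu=e^{-W}dx$ is a probability measure and $W-\lambda|x|^2/2$ is convex for some $\lambda>0$, then $\Var_\mu f\le\lambda^{-1}\int|\na f|^2d\mu$ \cite[Theorem 4.1]{BL}.
\smallskip

We drop the index $\e$, so that $u$ now means $\e\ln n_\e$. Let $[0,T^*)$ be the largest interval on which $I^0/2<I<I_M$. The estimates \eqref{onesided} and \eqref{second} hold there, with constants independent of time.

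\subsection{Log-concavity}

We follow the method of \cite{BL}. Let $B$ be a Brownian motion, $L\ge0$, and $X_s=e^{-4Ls}x+\sqrt{2\e}\int_0^se^{-4L(s-r)}dB_r$. The Feynman-Kac and Girsanov formulas give
$$e^{L|x|^2/\e}n(t,x)=e^{-2dLt}\,\mathbb E\exp\frac1\e\Big[u^0_\e(X_t)+L|X_t|^2+\int_0^t\Big(R\big(X_s,I(t-s)\big)+4L^2|X_s|^2\Big)ds\Big].$$
For $L=\oL_1$ the bracket is a concave function of the path $X$, and it is bounded above. Applying (P) to piecewise linear interpolations of $X$ and passing to the limit, we see that the left-hand side is log-concave in $x$. For $L=\uL_1$ the bracket is convex in $x$, and H\"older's inequality gives log-convexity. Hence
\begin{equation}\label{hess}
-2\uL_1\le D^2u\le-2\oL_1,\qquad |\na u|\le C(1+|x|).
\end{equation}
The second bound follows from the first, from $\langle\na u\rangle=0$ and from \eqref{second}.

By \eqref{hess}, an estimate of the form \eqref{sandwich} holds around the maximum point of $u$, without the factor depending on $T$. So section \ref{se.upper} shows that, for $\e$ below a fixed threshold, $I$ cannot reach $I_M$ at time $T^*$.

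\subsection{The variance of $\p_tu$}

The function $w=\p_tu=|\na u|^2+R+\e\Delta u$ has quadratic growth by \eqref{hess}. By interior parabolic regularity, it solves
$$\p_tw-\mathcal Lw=R_I\dot I\quad\text{for }t>0,\qquad \mathcal L=\e\Delta+2\na u\cdot\na .$$
Fix $t<T^*$. Let $\phi$ be the bounded solution of $-\e\p_s\phi=\e^2\Delta\phi+R(x,I(s))\phi$ on $[0,t]$ with $\phi(t)=1$. It is log-concave in $x$, by the argument above with $L=0$. So the probability measures $\mu_s=n(s)\phi(s)\,dx/\rho(t)$ satisfy (BL) with $\lambda=2\oL_1/\e$. The equations for $n$ and $\phi$ give
\begin{equation}\label{dual}
\frac d{ds}\int f\,d\mu_s=\int(\p_sf-\mathcal Lf)\,d\mu_s .
\end{equation}
We use this for $f=|x|^2$, $w$ and $w^2$. A cut-off justifies it, because $\mu_s$ has Gaussian tails; for $w^2$, the error term containing $\na w$ is absorbed by the term in $|\na w|^2$.

By \eqref{hess}, $x\cdot\na u\le C-\oL_1|x|^2$. Hence $M(s)=\int|x|^2d\mu_s$ satisfies $\dot M\ge4\oL_1M-C$. Since $M(t)\le C$ by \eqref{second}, we get $M\le C$ on $[0,t]$. Two bounds follow:
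\begin{equation}\label{var0}
\Var_{\mu_s}w\le C\e,\qquad \Var_{\mu_s}R_I\le C\e .
\end{equation}
For the first, apply (BL) to $|\na u|^2+R$ and note that $|\e\Delta u|\le C\e$. For the second, the mean $b$ of $\mu_s$ is bounded, and $R_I$ is bounded and $C^1$. So $|R_I(x,I)-R_I(b,I)|\le C|x-b|$ for all $x$, and we apply (BL) to the coordinates.

Now \eqref{dual}, (BL) and \eqref{var0} show that $S(s)=\Var_{\mu_s}w$ satisfies
$$\dot S=-2\e\int|\na w|^2d\mu_s+2\dot I\Cov_{\mu_s}(w,R_I)\le-4\oL_1S+C\sqrt\e\,|\dot I|\sqrt S .$$
Let $\sigma(t)$ be the standard deviation of $w(t)$ under $\nu=\psi n(t)\,dx/I(t)$. Since $\nu\le C\mu_t$, we obtain
$$\sigma(t)\le C\sqrt{S(t)}\le C\sqrt\e\,\Big(e^{-2\oL_1t}+\int_0^te^{-2\oL_1(t-s)}|\dot I(s)|\,ds\Big).$$
Set $N(T)=\int_0^T(\dot I)_-\,dt$, so that $\int_0^T|\dot I|\le I_M-I^0+2N(T)$. Integrating in $t$, we find
\begin{equation}\label{sigma}
\int_0^T\sigma\,dt\le C\sqrt\e\,\big(1+N(T)\big),\qquad T<T^* .
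\end{equation}

\subsection{The negative variation of $I$}

Put $\alpha=\dot I/I$ and $g=R+\e^2\Delta\psi/\psi$. Then \eqref{Idot} reads $\e\alpha=\int g\,d\nu$. Differentiating it, with $\e\,\p_tn=wn$ and $k$ as in section \ref{se.lower}, we get
$$\e\dot\alpha+k\alpha=\frac1\e\Cov_\nu(g,w).$$
Let $c=\int R\,d\nu$, which is bounded by \eqref{second}. Since $wn=Rn+\e^2\Delta n$, an integration by parts gives
$$\Cov_\nu(R,w)=\Var_\nu R+\frac{\e^2}I\int\big(\Delta(\psi R)-c\Delta\psi\big)n\,dx\ge\Var_\nu R-C\e^2 .$$
So this covariance can be negative only when $\Var_\nu R\le C\e^2$. By the Cauchy-Schwarz inequality, it is always at least $-C\e\sigma$. The same is true of $\Cov_\nu(g,w)$, because $|g-R|\le C\e^2$.

It follows that $\e\frac d{dt}\alpha_-+k\alpha_-\le C\sigma$ almost everywhere. As $k\alpha_-\ge\oK_2(\dot I)_-$, we deduce from \eqref{onesided} and \eqref{sigma} that
$$\oK_2N(T)\le\e\,\alpha_-(0)+C\int_0^T\sigma\,dt\le C\sqrt\e\,\big(1+N(T)\big).$$
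For $\e$ below a fixed threshold, this gives $N(T)\le I^0/4$ for all $T<T^*$. Then $I\ge3I^0/4$ on $[0,T^*)$, so $T^*=\infty$, and $\int_0^\infty|\dot I|\,dt\le I_M$. Theorem \ref{th.glob} is proved.

\end{document}
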